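# Buildings and symmetric automatic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which uniform lattices on thick buildings, of arbitrary Coxeter type, have an automatic structure closed under inversion. The criterion consists of two conditions on the Coxeter diagram and a "type-rotating" condition on the action. The same two conditions decide which Coxeter groups have such a structure. This gives the exact range of the theorem of Cartwright and Shapiro that $\widetilde A_n$-groups are symmetric automatic.

## §1. Introduction.

We refer to [14] for automatic groups, and to [1] and [13] for buildings and Coxeter groups. An automatic structure is *symmetric* if its language is closed under formal inversion. A group with such a structure is biautomatic. Cartwright and Shapiro [11] found two families of such groups among lattices on buildings. They showed that uniform lattices are hyperbolic when the Coxeter group is. Their main theorem gives a symmetric automatic structure on any group which acts simply transitively, and in a type-rotating way, on the vertices of a locally finite thick building of type $\widetilde A_n$.

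Biautomaticity was later proved for further affine buildings by Noskov [19] and Świątkowski [21], and for uniform lattices on all buildings by Osajda and Przytycki [20]. These theorems do not supply symmetric structures. Outside hyperbolic geometry, the main source of those has been Garside theory; see Charney [12] and Haettel and Huang [15].

Here we settle the symmetric question for every uniform lattice on every thick building. Such a lattice is symmetric automatic exactly when three things hold. All irreducible affine subdiagrams have type $\widetilde A$. Of any two commuting infinite irreducible subdiagrams, one has type $\widetilde A_n$ with $n$ even. Finally, the action is type-rotating. Thus the conclusion of [11] holds for many types which are neither hyperbolic nor affine. It fails for every uniform lattice on a thick building of type $\widetilde C_2$ or on a product of two thick trees. Our normal forms follow minimal galleries. Unlike those of [11] they are not unique, and we do not obtain the fellow traveller constant 1.

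Section 2 states the theorem and Section 3 collects facts about Coxeter groups. Sections 4 and 5 build the symmetric structure. Its positive and negative layers are modelled on Garside normal forms, in particular those of [15]. Sections 6 and 7 prove the converse. The guide there is Neumann and Shapiro's description [17] of automatic structures on $\mathbf Z^n$, whose paths consist of a few straight pieces in a prescribed order. We prove a weak form of this for random flats.

## §2. Symmetric automatic lattices.

Consider a finite alphabet with an involution, mapped onto a generating set of $\Gamma$ compatibly with inversion. An *automatic structure* is a regular language $L$ which maps onto $\Gamma$ and has the fellow traveller property: words with equal or adjacent values trace paths which are uniformly close at all times. We call $\Gamma$ *symmetric automatic* if it has such a structure with $L=L^{-1}$.

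Let $\Delta$ be a locally finite building of type $(W,S)$, with $S$ finite. Automorphisms may permute types by an automorphism of the diagram. A *uniform lattice* is a group $\Gamma$ acting on $\Delta$ with finite chamber stabilizers and finitely many orbits of chambers.

For $J\subset S$, let $J^\perp$ be the set of elements of $S\setminus J$ commuting with $J$. A *cycle* is a subset of type $\widetilde A_n$ with $n\ge2$. It is *even* or *odd* according to the parity of $n$. The action is *type-rotating* if, for each cycle $J$, no element of $\Gamma$ both maps $J$ to itself reversing its cyclic order and stabilizes a residue of type $J\cup J^\perp$. Type-preserving actions are type-rotating, and in type $\widetilde A_n$ this is the notion of [11].

**Theorem 1.** *A uniform lattice $\Gamma$ on a thick building of type $(W,S)$ is symmetric automatic if and only if the following hold.*

1. *Every irreducible affine subset of $S$ with at least three elements is a cycle.*
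2. *If two disjoint irreducible subsets of $S$ commute and generate infinite groups, one of them is an even cycle.*
3. *The action is type-rotating.*

**Remark.** We prove sufficiency without thickness, and we prove necessity also for $W$ acting on its Coxeter complex. So *$W$ is symmetric automatic if and only if (1) and (2) hold.* These conditions hold, for example, when all $m_{st}$ equal 3. They also hold for the graph product of five Coxeter groups of type $\widetilde A_2$ over a pentagon.

**Corollary.** *(a) A uniform lattice on a thick irreducible affine building of dimension $n\ge2$ is symmetric automatic if and only if the type is $\widetilde A_n$ and the action is type-rotating.*

*(b) A type-preserving uniform lattice on a product of thick irreducible affine buildings is symmetric automatic if and only if the factors have types $\widetilde A_{n_i}$, with at most one $n_i$ odd.*

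*(c) No subgroup of finite index in the biautomatic group $F_2\times F_2$ is symmetric automatic.*

**Proof.** Parts (a) and (b) restate (1)–(3). The groups in (c) are uniform lattices on a thick building of type $\widetilde A_1\times\widetilde A_1$, which violates (2). ∎

## §3. Review of walls and parabolic subgroups.

We identify $W$ with the chambers of an apartment. A wall *cuts* a set of chambers if it separates two of them. Two walls *cross* if each cuts both sides of the other. The walls which cut the residue $gW_J$ are those of the reflections in the parabolic subgroup $P=gW_Jg^{-1}$, and we call them *$P$-walls*. Intersections of parabolic subgroups are parabolic, so every subset of $W$ has a parabolic closure. We use the following results.

**(A)** (Deodhar; see [10, Lemma 2.1] and its references.) If no component of $J$ is spherical, $W_J$ is conjugate to no other standard parabolic subgroup. Its centralizer is $W_{J^\perp}$ and its normalizer is $W_J\times W_{J^\perp}$. Hence pairwise commuting infinite irreducible parabolic subgroups can be made standard simultaneously, and (1) and (2) apply to all parabolic subgroups.

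**(B)** (Brink and Howlett [6].) The reduced words form a regular language. All but finitely many walls are separated from a given chamber by another wall.

**(C)** (Brink [5].) Every non-zero coefficient of a positive root is at least 1.

**(D)** For each $k$ there is a $k'$ with the following property. Let $A$ and $B$ be sets of at least $k'$ walls, all separating two fixed chambers, such that every wall of $A$ crosses every wall of $B$. Then there are infinite irreducible parabolic subgroups $P,P'$ such that $A$ contains $k$ $P$-walls and $B$ contains $k$ $P'$-walls. Moreover, either $P$ and $P'$ commute, or $P=P'$ is affine of rank at least 3.

This is the Grid Lemma of Caprace and Przytycki [10, Lemma 2.8], applied to long nested subfamilies of $A$ and $B$. These exist by Ramsey's theorem, since families of pairwise crossing walls have bounded size [18].

**(E)** An infinite irreducible non-affine Coxeter group is the parabolic closure of two reflections [10]. An axis, in its Davis complex, of an element with full parabolic closure bounds no flat half-plane [9, §4].

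A *cycle subgroup* is a subgroup $R=gW_Jg^{-1}$ with $J$ a cycle. By (A), the residue $\hat R=gW_{J\cup J^\perp}$ depends only on $R$. The group $R$ acts on $\mathbf R^{n+1}/\mathbf R(1,\ldots,1)$ with walls $v_p-v_q\in\mathbf Z$, where $0\le p,q\le n$. The walls with given $\{p,q\}$ form a *class*. Each chamber $z$ of $W$ determines an alcove, and we also write $z$ for an interior point of that alcove. Put
$$n_{pq}(z,z')=\lfloor z'_p-z'_q\rfloor-\lfloor z_p-z_q\rfloor,\qquad d_R(z,z')=\max_{p,q}|n_{pq}(z,z')|.$$
Thus $n_{pq}$ counts, with a sign, the separating walls in one class. It differs by less than 1 from $v_p-v_q$, where $v=z'-z$.

Suppose that distinct cycle subgroups $R,R'$ do not commute. Then the parabolic closure of $R\cup R'$ is irreducible. It is not affine, since it has an infinite proper parabolic subgroup.

**Lemma 1.** *(a) If a wall $m$ does not cut $\hat R$, the side of $m$ which misses $\hat R$ has $d_R$-diameter at most 4.*

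*(b) Let $R\ne R'$ be cycle subgroups which do not commute. Then $\hat R'$ has $d_R$-diameter at most 1. If (2) holds, the walls which cut both $\hat R$ and $\hat R'$ are those of a parabolic subgroup whose infinite irreducible factors are even cycle subgroups.*

**Proof.** (a) Assume $R=W_J$ and let $\delta=\sum_{s\in J}\alpha_s$. Then $(\alpha_s,\delta)=0$ for $s\in J\cup J^\perp$, and $(\alpha_s,\delta)\le-\frac12$ otherwise. By (C), the positive root $\alpha$ of $m$ has $(\alpha,\delta)\le-\frac12$. The walls of a class have roots $\beta+k\delta$, $k\in\mathbf Z$, and $|(\alpha,\beta+k\delta)|<1$ for at most four $k$. So $m$ crosses at most four walls of each class. An $R$-wall which cuts the side in question also cuts $\hat R$, and so crosses $m$.

(b) These are the walls of the intersection $P$ of the two normalizers. An infinite irreducible factor of $P$ either equals $R$ or centralizes $R$, and likewise for $R'$. By hypothesis it must centralize both. So $P\cap R$ is finite, and has at most one wall in each class. Centralizers in (A) are parabolic, so the factor centralizes the parabolic closure of $R\cup R'$. Now apply (2). ∎

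## §4. Normal galleries.

In this section and the next we assume (1)–(3). By (3) we may choose, $\Gamma$-equivariantly, a cyclic order on $J$ for each cycle $J$ and each residue of type $J\cup J^\perp$.

We work in one apartment. For each cycle subgroup $R$ we use coordinates in which adding a basis vector to a vertex advances its type one step in the chosen order. They are unique up to permutations and integer translations.

For $\emptyset\ne I\subsetneq\{0,\ldots,n\}$, let $\tau_I\in R$ be the translation which adds $n+1$ to the coordinates in $I$. An *$(R,I)$-block* is a minimal gallery from some $z\in\hat R$ to $\tau_Iz$. It crosses $n+1$ walls of each class with $p\in I$, $q\notin I$, and no other walls.

Fix chambers $x,y$ and put
$$a(R,I)=\min_{p\in I,\ q\notin I}n_{pq}(x,y),\qquad b(R,I)=\max\Big(0,\Big\lfloor\frac{a(R,I)-20}{n+1}\Big\rfloor\Big).$$
Number the coordinates so that those of $y-x$ are non-increasing. Then $n_{pq}(x,y)\ge0$ for $p<q$, and every $I$ with $a(R,I)>0$ is an initial segment.

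A *token* is a triple $(R,I,k)$ with $2|I|\ne n+1$ and $1\le k\le b(R,I)$. It is *positive* if $2|I|<n+1$ and *negative* otherwise. A *syllable* is an $R$ which has a token. In particular a syllable has $d_R(x,y)\ge20$.

Let $D_x(R)$ be the set of walls separating $x$ from $\hat R$, and define $D_y(R)$ similarly. If $R$ is a syllable, every minimal gallery from $x$ to $y$ meets $\hat R$. Indeed, it contains a chamber at $d_R$-distance more than 4 from both ends. A wall separating this chamber from $\hat R$ would have $x$ or $y$ on the same side as the chamber, contrary to Lemma 1(a). So the walls between $x$ and $y$ fall into three disjoint sets: $D_x(R)$, $D_y(R)$, and those which cut $\hat R$.

For syllables, write $R<R'$ if $D_x(R')$ contains an $R$-wall. The argument for part (a) below is familiar from Behrstock's inequality [3].

**Lemma 2.** *(a) This is a partial order, and it is reversed by exchanging $x$ and $y$. Distinct syllables are incomparable exactly when they commute. If $R<R'$, then $D_x(R)\subset D_x(R')$ and $D_y(R')\subset D_y(R)$.*

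*(b) If $R_1<R_2$ and $R_3<R_4$, then $R_1<R_4$ or $R_3<R_2$.*

**Proof.** (a) If $R$ and $R'$ are equal or commute, every $R$-wall cuts $\hat R'$. Suppose otherwise, and consider the following statements.

- $D_x(R')$ contains an $R$-wall.
- All of $\hat R$ is within $d_{R'}$-distance 5 of $x$.
- $D_y(R)$ contains an $R'$-wall.
- All of $\hat R'$ is within $d_R$-distance 5 of $y$.

By Lemma 1, the first implies the second and the third implies the fourth. Since $d_R(x,y),d_{R'}(x,y)\ge20$, the second implies the third and the fourth implies the first. This gives the reversal, and shows that $R<R'$ excludes $R'<R$. One of the two holds, because by Lemma 1(b) some $R$-wall between $x$ and $y$ does not cut $\hat R'$.

Let $R<R'$ and $m\in D_x(R)$. The $x$-side of $m$ is within $d_R$-distance 4 of $x$, so it misses $\hat R'$. Thus $D_x(R)\subset D_x(R')$, which gives transitivity. The other inclusion is symmetric.

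(b) If not, transitivity shows that each of $R_1,R_2$ is distinct from, and incomparable with, each of $R_3,R_4$. By (A), the parabolic closures of $R_1\cup R_2$ and $R_3\cup R_4$ then commute. This contradicts (2). ∎

In particular, an antichain of syllables has at most $|S|$ members.

Order tokens in different syllables as their syllables are ordered. Order tokens of the same syllable and sign lexicographically by $(|I|,k)$. Tokens of the same syllable and opposite signs are incomparable.

The *layer* $\Lambda_i^+$ consists of the positive tokens $h$ such that the longest increasing chain of positive tokens starting at $h$ has $i$ terms. The layer $\Lambda_j^-$ consists of the negative tokens $h$ such that the longest increasing chain of negative tokens ending at $h$ has $j$ terms.

We shuffle the sequences $\ldots,\Lambda_2^+,\Lambda_1^+$ and $\Lambda_1^-,\Lambda_2^-,\ldots$ of non-empty layers by the following rule:

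> $\Lambda_j^-$ precedes $\Lambda_i^+$ exactly when some token of $\Lambda_j^-$ is less than some token of $\Lambda_i^+$.

Equivalently, there is a chain of $j$ negative tokens followed by $i$ positive ones. This condition persists when $i$ or $j$ decreases, so the rule does define a shuffle.

The shuffle respects the order on tokens. The only possible failure would be $h<k$ and $k'<h'$ with $h,h'\in\Lambda_i^+$ and $k,k'\in\Lambda_j^-$. By Lemma 2(b) one of these layers would then contain two comparable tokens, which is impossible.

We write $R\in\Lambda$ if $R$ has a token in the layer $\Lambda$. These syllables commute. So by (A), $Q(\Lambda)=\bigcap_{R\in\Lambda}\hat R$ is a residue, and a wall cuts it exactly when it cuts each of these $\hat R$.

A *layered gallery* from $x$ to $y$ is a minimal gallery $u_0\ell_1u_1\cdots\ell_Nu_N$, where $\ell_k$ consists of one block for each token of the $k$-th layer, in any order. Then $\ell_k$ lies in the residue $Q$ of its layer. We call the $u_k$ *gaps*. The gallery is *normal* if the following hold.

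- The gap just before a positive layer $\Lambda$ crosses no wall which cuts $Q(\Lambda)$.
- The gap just after a negative layer $\Lambda$ crosses no wall which cuts $Q(\Lambda)$.

Exchanging $x$ and $y$ replaces each $I$ by its complement. With $k$ counted backwards, this changes all signs and reverses the order of tokens and of layers. So **the reverse of a normal gallery is normal**.

**Lemma 3.** *There is a normal gallery from $x$ to $y$.*

**Proof.** We first build a layered gallery. For each layer $\Lambda$ in turn, go from the current chamber to its projection on $Q(\Lambda)$, and perform the blocks of $\Lambda$. At the end, go to $y$. We show inductively that each wall crossed before this last stage separates $x$ from $y$ and is crossed only once. We also show that it lies in $D_x(R')$, or is crossed by a block of $R'$, for a syllable $R'$ of a layer already reached.

A wall $m$ crossed on the way to $Q(\Lambda)$ separates the current chamber from some $\hat R$ with $R\in\Lambda$. If it had been crossed before, it would lie in $D_y(R)$. But each earlier syllable $R'$ satisfies $R'\le R$ or commutes with $R$. In the first case $D_y(R)\subset D_y(R')$. In the second, $\hat R'$ meets $\hat R$ and all $R'$-walls cut $\hat R$. In both cases $D_y(R)$ contains no $R'$-wall and no wall of $D_x(R')$. So $m$ is new, and $m\in D_x(R)$.

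It remains to see that the blocks of $R$ do not overshoot $y$. An $R$-wall crossed so far outside the blocks of $R$ cannot lie in an above $D_x(R')$, since that would mean $R<R'$. So it is an $R'$-wall with $R'<R$. By the proof of Lemma 2 it is then among the first five walls of its class.

Now let $I_1\subset\cdots\subset I_k$, $k\ge1$, be the sets with $b(R,I)>0$ which contain $p$ but not $q$. Put $p_0=p$ and $p_k=q$, and choose $p_l\in I_{l+1}\setminus I_l$ for $0<l<k$. Then
$$n_{pq}(x,y)\ \ge\ \sum_l n_{p_{l-1}p_l}(x,y)-k-1\ \ge\ (n+1)\sum_l b(R,I_l)+5.$$
So there is room for all the blocks.

Among layered galleries, choose one which minimizes the sum of the starting times of the positive layers minus that of the negative layers. Suppose that the gap before a positive layer $\Lambda$ runs from $z_0$ to $z_1$ and crosses a wall which cuts $Q(\Lambda)$. Then the projection $z$ of $z_0$ on $Q(\Lambda)$ differs from $z_1$. Let $\tau$ be the product of the translations of $\Lambda$. Replace
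$$z_0\to z_1\to\tau z_1\qquad\text{by}\qquad z_0\to z\to\tau z\to\tau z_1.$$
The length is unchanged, $\Lambda$ starts earlier, and no other layer moves. This is a contradiction. Negative layers are treated symmetrically. ∎

The *code* of a gallery is the sequence of the types of its steps, together with the cyclic orders chosen at its chambers.

**Lemma 4.** *A gallery is normal exactly when its code lies in a certain regular language.*

**Proof.** By Büchi's theorem [7], it suffices to express normality in monadic second order logic. That is, we may use finite automata, Boolean operations, and quantifiers over positions and sets of positions. Minimality is expressible by (B), and we now assume it.

Fix a chamber of the gallery, and its residue of some type $K$. We claim that an automaton running away from this chamber, in either direction, can recognize the steps whose walls cut the residue. It can also find the type of the corresponding step in the projection to the residue.

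Let $z$ be the current chamber and $z_K$ its projection. For each $s\in K$, the automaton records the position relative to $z$ of the $s$-wall of $z_K$. If another wall separates that wall from $z$, it records only "far". By (B) there are finitely many states. The wall of a step cuts the residue exactly when it is one of the recorded walls. In that case its reflection carries $(z,z_K)$ to the new pair, and the state is unchanged. Otherwise $z_K$ is unchanged and $z$ moves away from it, so far walls stay far and the other positions can be updated. This proves the claim.

Each cycle subgroup $R$ for which $\hat R$ meets the gallery is specified by a position and a cycle $J$. This includes all syllables. Apply the claim with $K=J$ and with $K=J\cup J^\perp$, and track the projection to the $J$-residue modulo translations. We can then express that a step crosses a wall cutting $\hat R$, or a wall of $D_x(R)$, or an $R$-wall of a given class in a given direction. Hence we can also express $R=R'$ and $R<R'$.

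Now guess a division into gaps, layers and blocks. Suppose there are $k$ blocks of kind $(R,I)$, where $2|I|\ne n+1$. Let $a'=a(R,I)-(n+1)k$. This is the minimum defining $a(R,I)$, computed from the steps outside those blocks. Then $k=b(R,I)$ exactly when $a'\le20+n$, and either $k=0$ or $a'\ge20$. Checking this requires only bounded counting.

Identify the tokens with these blocks, in order of appearance. Their partial order is then expressible. The guessed layers are the right ones, in the right order, exactly when the following hold.

- Each layer has one sign, and a smaller token always lies in an earlier layer.
- Each positive token is less than a token of the next positive layer, if there is one.
- Each negative token is greater than a token of the previous negative layer, if there is one.
- If a negative layer precedes a positive one, some token of the first is less than some token of the second.

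These conditions, and the conditions on gaps, are expressible. ∎

In particular, normality of a minimal gallery in $\Delta$ does not depend on the apartment used. It is preserved by $\Gamma$.

## §5. Lattices satisfying (1)–(3) are symmetric automatic.

An *extension* of $(x,y)$ is a pair obtained by moving one of the two chambers one step further from the other. Put $e=|S|$.

**Lemma 5.** *Passing to an extension keeps all tokens and their order, and adds at most $e$ tokens.*

**Proof.** By symmetry, suppose that $y$ moves across a wall $m$. The order is defined using $D_x$, so it is unchanged. No $b(R,I)$ decreases. If one increases, it does so by 1, and $m$ is the last of at least 20 separating walls in a class of $R$.

Suppose this happens for $R\ne R'$. They share a reflection, so they do not commute; say $R<R'$. Then $m$ cuts $\hat R$, although $\hat R$ is within $d_{R'}$-distance 5 of $x$. This is impossible. So only one $R$ gains tokens, and it gains at most $n$. ∎

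**Lemma 6.** *Let $\gamma,\gamma'$ be normal galleries with ends $(x,y)$ and $(x',y')$. Suppose that these pairs are equal, or that one is an extension of the other. Then $d(\gamma(t),\gamma'(t))$ is bounded in terms of $(W,S)$.*

**Proof.** Let $(x^*,y^*)$ be the longer pair. An apartment containing it contains both galleries. Move $\gamma(t)$ and $\gamma'(t)$ a bounded distance along their galleries, to chambers $z$ and $z'$ which are not in the interior of a layer.

Let $A$ be the set of walls separating $z$ from both $x^*$ and $z'$. Let $B$ be the set of walls separating $z'$ from both $x^*$ and $z$. Then $d(z,z')=|A|+|B|$ and $|A|-|B|=O(1)$, so it suffices to bound one of the two. Each wall of $A$ crosses each wall of $B$, since $x^*,z,z',y^*$ occupy the four quadrants.

Let $j$ be the number of negative layers of $\gamma$ before $z$, and $i$ the number of positive layers after $z$. Define $j',i'$ likewise. We cannot have both $j'>j+e$ and $i'>i+e$. For then $\gamma'$ would have a chain of $j'$ negative tokens followed by $i'$ positive ones. By Lemma 5, $\Lambda^-_{j+1}$ would precede $\Lambda^+_{i+1}$ in $\gamma$, whereas the first is after $z$ and the second is before $z$. The same holds with the galleries exchanged. So, exchanging them if necessary, we may assume
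$$j\ge j'-e,\qquad i\le i'+e.\tag{5.1}$$

Let $R$ be any cycle subgroup, with coordinates numbered as in §4 for $(x^*,y^*)$. If $R$ is odd, its *middle* walls are those of class $\{l-1,l\}$ with $2l=n+1$. An even $R$ has no middle walls.

Let $2l\ne n+1$ and $I=\{0,\ldots,l-1\}$. Then $a(R,I)=n_{l-1,l}(x^*,y^*)+O(1)$. So each gallery crosses all but $O(1)$ of its walls of class $\{l-1,l\}$ in $(R,I)$-blocks. By Lemma 5, the index of the layer of a token changes by at most $e$ from one gallery to the other. By (5.1), therefore, at most $O(1)$ more of these blocks precede $z'$ than precede $z$. Thus $n_{l-1,l}(z,z')\le O(1)$. For $p<q$ we have $n_{pq}=\sum_{p<l\le q}n_{l-1,l}+O(1)$. It follows that
$$\#\{R\text{-walls in }B\}=O\big(1+\#\{\text{middle walls of }R\text{ in }B\}\big).\tag{5.2}$$

*Case 1: $i'\le i+e$ and $j\le j'+e$.* Then (5.2) holds for $A$ too. Suppose that $A$ and $B$ are large, and apply (D). If $P$ and $P'$ commute, one of them is an even cycle subgroup by (2), contradicting (5.2). If $P=P'$, it is a cycle subgroup by (1). Its middle walls do not cross each other, so one of $A,B$ contains none of them. This again contradicts (5.2).

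*Case 2: $i'>i+e$.* Let $\Lambda$ be the first positive layer of $\gamma'$ after $z'$, and let $R\in\Lambda$. Its token starts a chain of $i'$ positive tokens. More than $i$ of these are tokens of $\gamma$, so the first such token is performed by $\gamma$ before $z$. Its syllable $R^*$ satisfies $R^*\ge R$. Hence $z$ lies beyond every wall of $D_{x'}(R)\subset D_{x'}(R^*)$, and
$$B\cap D_{x'}(R)=\emptyset\qquad(R\in\Lambda).\tag{5.3}$$

From now on, layers and syllables are those of $\gamma'$. Discard from $B$ the wall between $x^*$ and $x'$, if there is one. Every remaining wall is crossed by $\gamma'$ before $\Lambda$. By (5.3) it cuts $\hat R$ for all $R\in\Lambda$.

Let $B_1$ consist of the walls of $B$ which cut $\hat R'$ for some $R'<R\in\Lambda$. By the inclusions in Lemma 2(a), such a wall cuts $\hat R''$ whenever $R'\le R''\le R$. So we may take $R'$ maximal below $R$, which leaves at most $|S|^2$ pairs $(R',R)$. Lemma 1(b) and (5.2) now give $|B_1|=O(1)$.

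If a negative layer precedes $\Lambda$, the last such layer contains some $R'<R\in\Lambda$. A wall of $B$ crossed before the end of that layer is not in $D_{y'}(R')$. By (5.3) it is not in $D_{x'}(R')$. So it lies in $B_1$.

The remaining layers, up to and including $\Lambda$, are positive. Each of their syllables $R'$ satisfies $R'\le R$ for some $R\in\Lambda$. By normality, a wall crossed in the gap before one of these layers lies in some such $D_{x'}(R')$, and so is not in $B$. A wall of $B$ crossed in a block of $R'$ is in $B_1$ unless $R'\in\Lambda$.

Thus all walls of $B\setminus B_1$ are crossed in blocks of the syllables of $\Lambda$. These blocks cross no middle wall of any of those syllables. Applying (5.2) to each $R\in\Lambda$ gives $|B|=O(1)$.

*Case 3: $j>j'+e$.* Reverse both galleries and exchange them. This preserves (5.1) and puts us in Case 2. ∎

We pass from galleries to words in the manner of [21].

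**Theorem 2.** *A uniform lattice satisfying (1)–(3) is symmetric automatic, whether or not the building is thick.*

**Proof.** Normal galleries with nearby ends fellow travel, by repeated use of Lemma 6. Here, if adjacent chambers $y,y'$ are equally far from $x$, we compare both with the projection of $x$ on their panel.

Choose a finite set $\mathcal D$ of orbit representatives of chambers, and fix $d_*\in\mathcal D$. As letters take the triples $(d,a,d')\in\mathcal D\times\Gamma\times\mathcal D$ with $ad'$ equal or adjacent to $d$. Such a letter has value $a$ and inverse $(d',a^{-1},d)$. A word $(d_0,a_1,d_1)\cdots(d_{k-1},a_k,d_k)$ traces the gallery $d_0,a_1d_1,a_1a_2d_2,\ldots$.

Let $L$ consist of the words with $d_0=d_k=d_*$ which trace normal galleries, together with the letters $(d_*,a,d_*)$ for which $ad_*=d_*$. It maps onto $\Gamma$ by Lemma 3, and it has the fellow traveller property. The inverse of a word traces a translate of the reversed gallery, so $L=L^{-1}$. Finally, an automaton can compute the code of the gallery by remembering the permutation of $S$ induced by $a_1\cdots a_l$. So $L$ is regular by Lemma 4. ∎

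## §6. Random flats.

From now on, either $\Delta$ is thick, or $\Delta$ is the Coxeter complex and $\Gamma=W$. We suppose that one of (1)–(3) fails and that $\Gamma$ has a symmetric automatic structure $L$. We shall reach a contradiction. Let $X$ and $\Sigma$ be the CAT(0) Davis realizations of $\Delta$ and $W$. We measure distances in $\Gamma$ through an orbit in $X$, and we use standard CAT(0) geometry from [4].

**The paths.** Choose a regular $L_0\subset L$ with one word for each element. In an automatic structure with uniqueness, words with adjacent values have boundedly different lengths, and all words are uniform quasigeodesics [14, 2.5.1, 2.3.9, 3.3.4]. This applies to $L_0$ and to $L_0^{-1}\subset L$.

Let $\sigma(g,h)$ be the $L_0$-path from $g$ to $h$. It follows that $\sigma(h,g)$ is uniformly close to the reverse of $\sigma(g,h)$. Also, the $t$-th vertex of $\sigma(g,h)$, counted from either end, is a coarsely Lipschitz function of $(g,h)$, uniformly in $t$. For points of $X$ we define $\sigma$ using nearby orbit points.

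Take a deterministic automaton for $L_0$ in which every state lies on an accepting path. It defines a directed graph $G$ whose vertices are the pairs (element of $\Gamma$, state), and $\sigma(g,h)$ is a directed path in $G$. Any directed path becomes an accepted one after adding bounded pieces at its ends. So it is uniformly close to the path $\sigma$ with the same ends. By uniqueness, *there is at most one directed path from one vertex of $G$ to another.*

**The flat.** Choose $J_0\subset S$ as follows. If (1) fails, it is an offending affine subset. If (1) holds and (2) fails, it is the union of two offending subsets, each of which is non-affine or of type $\widetilde A_n$ with $n\ge1$ odd. Otherwise it is a cycle for which (3) fails.

Extend the components of $J_0$ to a maximal family $J_1,\ldots,J_k$ of disjoint commuting irreducible non-spherical subsets. Let $J$ be their union, so that $W_{J^\perp}$ is finite.

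If $J_i$ is affine, let $H_i=W_{J_i}$ and let $F_i$ be its Davis complex $\Sigma_{J_i}$, a Euclidean space. Otherwise let $H_i$ be the infinite dihedral group generated by the two reflections in (E), and let $F_i\subset\Sigma_{J_i}$ be an $H_i$-invariant line. Every non-trivial translation in $H_i$ has parabolic closure $W_{J_i}$. In the dihedral case, this holds because a residue invariant under the translation is cut by both generating walls.

Put $H=\prod H_i$ and $F=\prod F_i\subset\Sigma$. Take a special point of $H$ as origin, and regard the translation group $T$ of $H$ as a lattice in $F$. Choose a plane $U\subset F$ through 0 which is an intersection of walls of $H$ and lies in the factors belonging to $J_0$. Put $T_U=T\cap U$.

When (1) or (2) fails, we take $U$ to be spanned by two fundamental coweights fixed by $-w_0$, where $w_0$ is the longest element of the finite Weyl group of these factors. Every irreducible type other than $A_n$ has two such coweights, and $A_n$ has one when $n$ is odd. A dihedral factor counts as $A_1$. Then $w_0\in W_{J_0}$ acts on $U$ as $-1$.

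Let $\mathcal E$ be the space of isomorphisms $\omega$ from $\Sigma$ onto apartments of $X$, where types may be permuted. The group $\Gamma$ acts on $\mathcal E$ properly and co-compactly. The next lemma is a form of the principle that flats which bound no half-flat are stable; compare [16].

**Lemma 7.** *For each $K$ there is a $D$ with the following property. Let $\omega\in\mathcal E$, and let $\phi:T\to X$ be $K$-Lipschitz and at finite distance from $\omega|_T$. Then the points $p\in T$ with $d(\omega(p),\phi(T))\le D$ have lower density at least $\frac12$.*

**Proof.** We first show that no Busemann function of $X$ is constant on $\omega(F)$. Suppose that one is, and represent it by a ray from $\omega(0)$. Retract onto the apartment from a chamber containing $\omega(0)$. The ray goes to a ray whose Busemann function is bounded above on the flat, hence constant on it. So we may work in $\Sigma$. The asymptotic rays issuing from $F$ are orthogonal to $F$, and they sweep out a flat half-space $F\times[0,\infty)$.

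Suppose that the ray stays in the convex subcomplex $\Sigma_{J\cup J^\perp}=\prod\Sigma_{J_i}\times\Sigma_{J^\perp}$. Then a Busemann function of some $\Sigma_{J_i}$ is constant on $F_i$. This is absurd for an affine factor, and contradicts (E) for the others.

So the ray goes arbitrarily far from this subcomplex, and crosses a wall $m$ disjoint from it. The closed side of $m$ containing $F$ is convex, so it meets the half-space in some $F\times[0,s]$. Thus $m$ contains $F\times\{s\}$. All $T$-translates of $m$ then meet one ball, so a finite index subgroup of $T$ commutes with the reflection in $m$. That reflection normalizes the parabolic closure $W_J$ of this subgroup. By (A) it lies in $W_{J\cup J^\perp}$, contrary to the choice of $m$.

By compactness, there is a $c$ such that no Busemann function is constant on a ball of radius $c$ in any $\omega(F)$. Let $\pi$ be the nearest point projection to $\omega(F)$. We claim that if $r$ is given and $z$ is far enough from $\omega(F)$, then the convex hull of $\pi B(z,r)$ contains no ball of radius $c$.

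If not, take counterexamples further and further from their flats. Use $T$ and $\Gamma$ to keep $\pi(z)$ and $\omega(0)$ bounded, and pass to a limit. The normalized distance functions of all points of $B(z,r)$ converge to one Busemann function. Its restriction to the limit flat is minimal on the limit of the sets $\pi B(z,r)$, hence on their convex hull. This contradicts the choice of $c$, and proves the claim.

Extend $\pi\phi$ affinely over a $T$-invariant triangulation of $F$. It is at finite distance from $\omega|_F$, so it is onto by Brouwer's theorem. Thus each $\omega(p)$ is within $K'=K'(K)$ of some $\pi\phi(x)$ with $x\in T$.

Divide $T$ into cubes of side $r$. Suppose that a cube contains an $x$ with $\phi(x)$ far enough from $\omega(F)$. By the claim, its image under $\pi\phi$ has diameter $O(r)$ and lies in a slab of width $O(c)$. So it accounts for $O(r^{\dim F-1})$ points $p$. For large $r$, all such cubes together account for upper density at most $\frac12$. Every other $\omega(p)$ is uniformly close to $\phi(T)$. ∎

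**The measure.** We use the natural measure on apartments; compare [2]. Let $Y$ be a non-empty finite convex set of chambers. Give the set of maps which agree with $\omega$ on $Y$ the mass $\prod q_m^{-1}$. Here $m$ runs over the walls cutting $Y$, and $q_m+1$ is the common size of the panels along $\omega(m)$.

These masses are consistent. Indeed, adding a neighbouring chamber to $Y$ and taking the convex hull adds one cutting wall $m$, and $\omega|_Y$ has exactly $q_m$ extensions to that hull. The resulting measure on $\mathcal E$ is invariant under $\Gamma$, and under precomposition with $W$ and with diagram automorphisms.

Fix a residue $\mathcal R$ of type $J_0\cup J_0^\perp$. If only (3) fails, take an offending one. Let $\mathcal E_0$ be the union of the $\Gamma$-orbits of the type-preserving maps which send the chamber 1 into $\mathcal R$. This set is open, closed and $T$-invariant.

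*Mark* $\omega\in\mathcal E_0$ by choosing, for each $x\in T$, an element $\omega_x\in\Gamma$ such that the image of the chamber $x$ lies in $\omega_x\mathcal D$. Here $\mathcal D$ is a set of orbit representatives, and the choices are uniform and independent. Thus $\omega_x$ is uniformly close to $\omega(x)$.

The group $\Gamma$ acts freely on marked maps. The quotient $\Omega$, represented by the maps with $\omega_0=1$, is compact. After normalization it carries a $T$-invariant probability measure.

**Lemma 8.** *Given $D$ and $\epsilon>0$, there is a $D'$ with the following property. Let $u\in T_U$, and let $g$ be the $t$-th vertex of $\sigma(\omega_0,\omega_u)$, counted from either end. Then the expected number of $p\in T$ with $d(g,\omega_p)\le D$ and $d(p,U)\ge D'$ is at most $\epsilon$.*

**Proof.** Suppose that $\Delta$ is thick. Condition on $\omega_0$, on $\omega_u$, and on the restriction of $\omega$ to the convex hull $Y$ of the chambers meeting $U$. This determines $g$. Projecting $g$ to $\omega(U)$ then determines the $U$-component of any eligible $p$, up to an error depending only on $D$.

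Since $U$ is an intersection of walls of $H$, at least $c\,d(p,U)-c'$ walls separate the chamber $p$ from $Y$, where $c>0$. Each $q_m$ is at least 2. So the conditional probability that this chamber maps to a given chamber near $g$ is at most $2^{c'-c\,d(p,U)}$. Summing over $p$ gives the result.

If $\Gamma=W$, identify $X$ with $\Sigma$ by $\omega$. The reflections of $H$ which fix $U$ move the ends of the path a bounded distance. They therefore move $g$ a bounded distance, so $d(p,U)$ is bounded in terms of $D$. ∎

Call $(v,v')\in U\times U$ a *corner* of $\omega$ if the Hausdorff distance between
$$\sigma\big(\omega(-Nv),\omega(Nv')\big)\qquad\text{and}\qquad\omega\big([-Nv,0]\cup[0,Nv']\big)$$
is $o(N)$ as $N\to\infty$. By the Lipschitz property, the set $C(\omega)$ of corners is closed and depends measurably on $\omega$. It is unchanged by $\Gamma$, and by moving $\omega|_U$ a finite distance. In particular it is $T$-invariant.

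**Lemma 9.** *Almost surely, the two vectors of every corner are linearly dependent.*

**Proof.** We first find a bi-infinite minimal gallery $(c_l)$ in $W_{J_0}$ with two properties. It is invariant under some $\tau\in T_U$ with parabolic closure $W_{J_0}$. Its convex hull contains an orbit of a finite index subgroup of $T_U$.

If $J_0$ is irreducible affine, take $\tau$ parallel only to the walls which are parallel to $U$, and join the successive $\tau$-translates of a chamber. If $J_0$ has two components, work in each factor and take the product. In a non-affine factor, take a translation of $F_i$ preserving each side of every wall which contains $F_i$. Take a chamber containing a point of $F_i$ which is on no other wall. The walls between its translates are exactly those crossing the corresponding segments of $F_i$, so these translates lie on a minimal gallery.

We now use a Hopf argument. Consider type-preserving $\omega$, and let $f$ be the indicator of the event that $C(\omega)$ meets a given compact set. It is a $\tau$-invariant function of the sequence $(\omega(c_l))$. Approximate it, in $L^1$ of the quotient by the type-preserving subgroup of $\Gamma$, by functions of finitely many terms, and shift these by powers of $\tau$. For each $l$ we see that $f$ agrees almost everywhere with a function of the terms up to $l$, and also with a function of the terms from $l$ on. Given $\omega(c_l)$, these two halves are independent. Hence $f=f_l(\omega(c_l))$ for some function $f_l$ on chambers.

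If the step from $c_l$ to $c_{l+1}$ has type $s$, then $f_l(d)=f_{l+1}(d')$ for all distinct $s$-adjacent chambers $d,d'$. By thickness, $f_l=f_{l+1}$ and this function is constant on $s$-panels. Every $s\in J_0$ occurs. The function is also constant on $s$-panels for $s\in J_0^\perp$, because then $C(\omega\circ s)=C(\omega)$. Using countably many compact sets, we conclude that $C(\omega)$ is almost surely a fixed set $C$ on $\mathcal E_0$. When $\Gamma=W$ this is immediate, since $\mathcal E_0$ is one orbit.

Next we show that $C=-C$. If (1) or (2) fails, use the measure-preserving map $\omega\mapsto\omega\circ w_0$. Otherwise some $g\in\Gamma$ stabilizes $\mathcal R$ and induces a diagram automorphism $\alpha$ reversing $J_0$. Choose $w\in W_{J_0}$ so that $\alpha^{-1}w$ has linear part $-1$ on $\Sigma_{J_0}$. Then use $\omega\mapsto g\omega\alpha^{-1}w$ on type-preserving maps.

Now let $(v,v')\in C$. Since $L$ is symmetric, $(-v',-v)\in C$, and so $(v',v)\in C$. By translation invariance, with probability tending to 1, the path $\sigma(\omega(0),\omega(Nv+Nv'))$ is $o(N)$-close both to the broken line through $\omega(Nv)$ and to the one through $\omega(Nv')$. This is impossible if $v$ and $v'$ are independent. ∎

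## §7. The conditions are necessary.

A *straight future* of a vertex $\xi_0$ of $G$ is a directed ray $\xi_0,\xi_1,\ldots$ with the following two properties.

- For some *velocity* $v\in U$, we have $d(\xi_t,\omega(tv))=o(|t|)$.
- For some $D$, the times $t$ with $d(\xi_t,\omega(U))\le D$ have positive lower density.

A *straight past* $\ldots,\xi_{-1},\xi_0$ is defined by the same conditions. Velocities are non-zero, since directed paths are quasigeodesics. The velocities of a straight past and a straight future of one vertex form a corner. By Lemma 9 they are almost surely parallel.

Let $Z=Z(\omega)$ be the set of vertices which have both a straight past and a straight future. It is unchanged by precomposing $\omega$ with an element of $T$. Conditions asserting the existence of such rays define analytic sets, and so are measurable.

**Lemma 10.** *There is an $M$ such that, for all $u\in T_U$ with $|u|\ge M$, the path $\sigma(\omega_0,\omega_u)$ meets $Z$ in its first $M$ steps with probability at least $\frac34$. The same holds for its last $M$ steps.*

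**Proof.** We prove the first statement; the second is proved in the same way with the arrows reversed. If it fails, choose $u_k$ violating it for $M=k$.

Let $E$ be the set of edges of the automaton, together with a padding symbol. Attach to each $x\in T$ the sequence of edges along $\sigma(\omega_x,\omega_{x+u_k})$, and pass to a weak limit of the joint laws. We obtain a $T$-invariant random family of directed rays $r_x$ starting at $\omega_x$. The maps $x\mapsto r_x(t)$ are $K$-Lipschitz for a fixed $K$, and each is at finite distance from $\omega|_T$.

The marginal on $\Omega$ does not depend on $k$. So probabilities converge for every event which depends measurably on $\omega$ and on finitely many edges. Hence Lemma 8 holds for $r_0(t)$, and $r_0$ avoids $Z$ with probability at least $\frac14$.

Call $x$ *bad* if $r_x$ avoids $Z$. Let $\beta>0$ be the probability that bad points exist. Fix $t$; the constants below do not depend on it. By Lemma 7 and invariance, with probability at least $\beta/2$, bad points exist and some $r_x(t)$ is within $D$ of $\omega_0$.

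Each vertex is within $D$ of boundedly many $\omega_p$. So, by invariance, the probability that the last event occurs with an $x$ having no bad point within distance $r$ is at most a constant times
$$\mathbf P(\text{bad points exist, but none is within }r\text{ of }0).$$
For large $r$ this bound is less than $\beta/8$. We may then replace $x$ by a nearby bad point, increasing $D$ to $D+Kr$. By Lemma 8 and invariance, we lose at most another $\beta/8$ by requiring $x$ to be within a fixed distance of $U$. This leaves finitely many cosets of $T_U$. Translating, we find $c>0$ and $D_1$ such that, for every $t$,
$$\mathbf P\big(\text{some bad }x\in T_U\text{ has }d(r_x(t),\omega_0)\le D_1\big)\ge c.\tag{7.1}$$

Let $\mathcal Y$ be the locally compact space of marked maps modulo $T_U$, without the normalization $\omega_0=1$. For $x\in T_U$, let
$$\Psi_t(x)\in(\mathcal Y\cup\{\infty\})\times E^{\mathbf Z}$$
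be the view from $r_x(t)$. That is, translate the marked map by the inverse of the group element of $r_x(t)$, and shift the edge sequence of $r_x$ by $t$, padding it on the left. Moving one step along the path is a continuous self-map of this compact space, and it takes $\Psi_t(x)$ to $\Psi_{t+1}(x)$.

Let $\mu_t$ be the law of $\Psi_t(0)$. On the event in (7.1), choose such an $x$ measurably, and let $\nu_t$ be the law of $\Psi_t(x)$. It is a measure of mass at least $c$, and it has two further properties.

First, $\nu_t\le c'\mu_t$. This follows by summing over $x\in T_U$ and using invariance, since $r_0(t)$ is within $D_1$ of boundedly many $\omega_{-x}$.

Second, consider the marginal of $\nu_t$ which records the point of $\mathcal Y$ and the current state. It is dominated by a fixed finite measure, carried by the pairs in $\mathcal Y\times\{\text{states}\}$ whose current vertex is not in $Z$. Indeed, take the sum of the laws of $g^{-1}\omega$ over the finitely many $g$ within $D_1$ of 1, multiply by counting measure on states, and restrict to those pairs.

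Let $\mu$ and $\nu$ be weak limits of the Cesàro averages of $\mu_t$ and $\nu_t$ along a common subsequence. Both dominations pass to the limit, $\nu\ne0$, and $\mu$ is invariant under moving along the path.

Over $\mathcal Y$, the distance from the path to $\omega(U)$ is a finite stationary process with bounded increments. The projection of the path to $U$ has bounded stationary increments. By the ergodic theorem, the distance is $o(|t|)$, it lies below some bound with positive frequency, and the projection has a velocity. So for $\mu$-almost every point over $\mathcal Y$, both halves of the path are straight and the current vertex lies in $Z$. Since $\nu\le c'\mu$, this contradicts the second property. ∎

A *fork* is a vertex with a straight past and with two straight futures which begin with different edges. We exclude forks by a count in the style of Burton and Keane [8].

**Lemma 11.** *Almost surely there are no forks.*

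**Proof.** Suppose otherwise. Call a vertex *near* if it is within $D$ of $\omega(U)$. For suitable $D$ and $\delta>0$, with probability at least $2\delta$ there is a fork within $D$ of $\omega_0$ whose three rays each have near vertices of lower density greater than $\delta$.

Fix $\epsilon>0$, and put $N'=\lceil2N/\delta\rceil$. Call a fork *good* if its rays can be chosen so that the following hold.

- Its past has at least $\delta N$ near vertices within $N$ steps.
- Each future has at least $2N$ near vertices among steps $1,\ldots,N'$.
- For $N'$ steps, all three rays stay within $\epsilon N$ of a line in $\omega(U)$ parallel to their velocities.

For large $N$, there is a good fork within $D$ of $\omega_0$ with probability at least $\delta$. The constants below are independent of $\epsilon$ and $N$.

By invariance, some $\omega$ satisfying Lemma 9 has at least $c_1N^2$ good forks within $O(N)$ of $\omega_0$. There are only $O(N^2)$ near vertices within $O(N)$ of $\omega_0$. So one vertex $\zeta$ lies on the pasts of $k\ge c_2N$ of these forks, at most $N$ steps before each.

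The directed paths from $\zeta$ form a tree. The paths through these forks and along their futures form a subtree with at least $k$ branch points of depth at most $N$. Hence $k$ of the futures are pairwise disjoint beyond depth $N$. Within their first $N'$ steps they contain at least $kN\ge c_2N^2$ distinct near vertices.

On the other hand, $\zeta$ has a straight past, so all the velocities are parallel. All the lines pass within $\epsilon N$ of $\zeta$. So these near vertices lie within $O(\epsilon N)$ of one segment of length $O(N)$, and there are only $O(\epsilon N^2+N)$ of them. For small $\epsilon$ and large $N$ this is a contradiction. ∎

**Theorem 3.** *Let $\Gamma$ be a uniform lattice on a thick building, or let $\Gamma=W$. If $\Gamma$ is symmetric automatic, then (1)–(3) hold.*

**Proof.** Suppose not, so that Lemmas 10 and 11 apply. Almost surely there are no forks, so each $\xi\in Z$ has exactly one straight future. If there is a directed path from $\xi$ to $\eta\in Z$, it extends to a straight future of $\xi$. Thus $\eta$ lies on that unique ray.

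Call $u\in T_U$ *accessible* if $\sigma(\omega_0,\omega_u)$ has more than $2M$ steps and meets $Z$ both in its first $M$ steps and in its last $M$ steps. Then $\omega_u$ is uniformly close to the straight future of one of boundedly many vertices near $\omega_0$. These rays are uniform quasigeodesics. So almost surely only $O(N)$ accessible points have $|u|\le N$, with a constant independent of $\omega$.

By Lemma 10, however, each sufficiently large $u$ is accessible with probability at least $\frac12$. The expected number of accessible points with $|u|\le N$ is therefore at least a positive multiple of $N^2$. This is a contradiction. ∎

Theorems 2 and 3 together prove Theorem 1 and the Remark following it.
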